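\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf\Large A Muckenhoupt Basis That Is Not a Matrix Muckenhoupt
Basis, with Applications to Extrapolation and Reducing Operators
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B35, 46E40, 47A56.\endgraf
{\it Key words and phrases.} Matrix weight, Muckenhoupt basis, reducing
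operator, Christ--Goldberg maximal operator, extrapolation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $\B$ be a Muckenhoupt basis, so that its maximal operator is bounded on
$L^p(w)$ for all $p\in(1,\infty)$ and all scalar weights $w\in A_p(\B)$.
Cruz-Uribe and \c{S}irin asked whether the Christ--Goldberg maximal operator
of $\B$ must then be bounded for all matrix $A_p(\B)$ weights. We show that
the answer is no. We first prove, for every Muckenhoupt basis, that a matrix
weight can be replaced by its reducing operators in $L^p\ell^q$ when
$q\ge p$, and that the question is equivalent to the same statement for
$q=1$. We then add countably many open sets to the cubes of $\R^n$. The
resulting basis satisfies Buckley's sharp estimate for all scalar weights.
However, for every $p\in(1,\infty)$, it has $2\times2$ weights with
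characteristic arbitrarily close to $1$ whose maximal operator is not even of
weak type $(p,p)$. As applications, Rubio de Francia extrapolation for matrix
weights fails on this basis between any two distinct exponents, and the range
$q\ge p$ is sharp.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Matrix weights entered analysis through the prediction theory of Wiener and
Masani \cite{wm58}. The Muckenhoupt condition for them was identified by Treil
and Volberg \cite{tv97} when $p=2$, and by Nazarov and Treil \cite{nt96} and
Volberg \cite{v97} for general $p\in(1,\infty)$. Christ and Goldberg
\cite{cg01,g03} then introduced a maximal operator adapted to a matrix weight
and proved its boundedness under this condition. Much of the later theory
rests on that operator. In particular, it drives the iteration by which Bownik
and Cruz-Uribe \cite{bc22} obtained Jones factorization and Rubio de Francia
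extrapolation for matrix weights.

All these results concern averages over cubes. In the scalar theory, the cubes
can be replaced by any \emph{Muckenhoupt basis}, that is, by any family of open
sets for which the $A_p$ condition implies the weighted maximal inequality.
This notion goes back to Jawerth \cite{j86} and P\'erez \cite{p91}, and
extrapolation holds for every such basis; see \cite[Chapter 3]{cmp11}.
For matrix weights, Vuorinen \cite{vu24}, building on Domelevo et al.
\cite{dkps24}, proved the maximal inequality for biparameter rectangles.
Cruz-Uribe and \c{S}irin \cite{cs25} extended it to any number of parameters,
and the corresponding function spaces are studied in \cite{bchyy26}.
Cruz-Uribe and \c{S}irin also proved matrix extrapolation for every basis whose
Christ--Goldberg maximal operator is bounded for all matrix $A_p$ weights. They
called these \emph{matrix Muckenhoupt bases}, and left the following
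\emph{question} open \cite[Remark 1.8]{cs25}: is every Muckenhoupt basis a
matrix Muckenhoupt basis? The examples above suggest that it is. So does the
theorem of Laukkarinen and Lorist \cite{ll26} that, for cubes, scalar sparse
domination always implies convex body domination. A related maximal operator
was shown to be unbounded by Nazarov et al. \cite{npst22}, but there no
Muckenhoupt condition is imposed on the weight.

In this article we answer the question in the negative. Our basis contains all
cubes, and its scalar maximal operator obeys the same sharp bound as the
Hardy--Littlewood operator. Nevertheless, the matrix-weighted maximal
inequality fails on it for every $p\in(1,\infty)$. It fails already for real
$2\times2$ weights with characteristic close to $1$, and even in the weak type
form. Matrix extrapolation fails on this basis as well.

Our starting point is an idea of Bu, Chen, Yang, and Yuan
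\cite[proof of Theorem 2.28]{bcyy25}, which builds on a remark of Volberg
\cite[p.\,454]{v97}. A matrix weight is comparable to its reducing operator on
a large subset of each cube. Taking infima over these subsets, they pass from
maximal functions defined by the weight to maximal functions defined by its
reducing operators. For the opposite passage they use an $L^p\ell^q$
inequality \cite[Lemma 2.32]{bcyy25} that goes back to Nazarov (see
\cite{fr21}). Its proof uses the dyadic structure and the reverse H\"older
inequality, and a general basis has neither.

We find that the large subsets also give the opposite passage. We group the
members of the basis according to the position of their reducing operators in
the space of positive definite matrices. Each group is then controlled by one
scalar weight, and the large subsets of different groups have bounded overlap.
This proves the $L^p\ell^q$ inequality on every Muckenhoupt basis when
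$q\ge p$. It also shows that the question above is exactly the case $q=1$. That
case can fail only through tiny parts of the basis sets, which carry much of
the dual weight and overlap many times. The counterexample arranges such parts
along a tree, and adds sets that prevent scalar weights, but not matrix
weights, from exploiting the overlap.

The article proceeds as follows.

In Section \ref{s2}, we compare the Christ--Goldberg maximal operator with its
counterpart defined by reducing operators on an arbitrary Muckenhoupt basis,
and characterize its boundedness; see Theorem \ref{t-red}.

In Section \ref{s3}, we construct the basis and prove the main result; see
Theorem \ref{t-main}.

In Section \ref{s4}, we deduce the failure of matrix extrapolation and the
sharpness of the range $q\ge p$; see Theorems \ref{t-ext} and \ref{t-sharp}.

We close with notation. The dimension $n\ge1$ is fixed, and cubes are open with
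edges parallel to the axes. We write $M_m(\C)$ for the complex $m\times m$
matrices and $\|\cdot\|$ for their operator norm. For $p\in(1,\infty)$, let
$p':=p/(p-1)$. The symbols $\one_E$, $|E|$, $\#E$, and $\fint_E$ denote the
indicator, the measure, the cardinality, and the mean over $E$. For a scalar
weight $w$, let $w(E):=\int_Ew$. For a countable family of functions,
$\|\{f_j\}\|_{L^p\ell^q}:=\|\,\|\{f_j\}\|_{\ell^q}\|_{L^p}$. We write
$X\lesssim Y$ if $X\le CY$, where $C$ depends only on the parameters named in
the statement being proved, and $X\sim Y$ if $X\lesssim Y\lesssim X$.

\section{Reducing Operator Characterizations on Muckenhoupt Bases}\label{s2}

A \emph{basis} is a family $\B$ of nonempty open subsets of $\R^n$ of finite
measure. A \emph{matrix weight} is a measurable function $W:\R^n\to M_m(\C)$
that is positive definite almost everywhere. The space $L^p_W$ has the norm
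$\|\vec f\|_{L^p_W}:=\|\,|W^{1/p}\vec f|\,\|_{L^p}$.

\begin{definition}
Let $\B$ be a basis and $p\in(1,\infty)$. A matrix weight $W$ belongs to
$A_p(\B,\C^m)$ if
\begin{equation}\label{ap}
[W]_{A_p(\B)}:=\sup_{B\in\B}\fint_B\left[\fint_B
\left\|W^{\frac1p}(x)W^{-\frac1p}(y)\right\|^{p'}dy\right]^{\frac p{p'}}dx<\infty.
\end{equation}
When $m=1$ we write $A_p(\B)$. The \emph{maximal operator} and the
\emph{Christ--Goldberg maximal operator} of $\B$ are
$$
\M f(x):=\sup_{B\in\B}\one_B(x)\fint_B|f(y)|\,dy,\qquad
M_W\vec f(x):=\sup_{B\in\B}\one_B(x)\fint_B\left|W^{\frac1p}(x)\vec f(y)\right|dy.
$$
\end{definition}

The function $(x,A)\mapsto\one_B(x)\fint_B|A\vec f|$ is lower semicontinuous on
$\R^n\times M_m(\C)$. Hence, by the Lindel\"of property, for a given $\vec f$
the supremum may be restricted to a countable subfamily of $\B$. The same
applies to all maximal functions below, so they are measurable.

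The next definition is \cite[Definition 1.5]{cs25}, where $W^{1/p}$ is denoted
by $W$.

\begin{definition}
A basis $\B$ is a \emph{matrix Muckenhoupt basis} if, for all $m\in\mathbb N$,
$p\in(1,\infty)$, and $W\in A_p(\B,\C^m)$, the norm of $M_W:L^p_W\to L^p$ is
bounded by an increasing function of $[W]_{A_p(\B)}$, which may depend on $m$,
$p$, and $\B$. It is a \emph{Muckenhoupt basis} if this holds for $m=1$.
\end{definition}

Let $W\in A_p(\B,\C^m)$. Throughout, we write
$$
G:=W^{\frac1p}\qquad\text{and}\qquad W':=G^{-p'}.
$$
By \eqref{ap}, $\|G\|\in L^p(B)$ and $\|G^{-1}\|\in L^{p'}(B)$ for every
$B\in\B$. Therefore (see \cite[Proposition 1.2]{g03} and
\cite[Proposition 2.14]{bcyy25}) there is a positive definite matrix $A_B$,
called a \emph{reducing operator} of order $p$ for $W$, such that
\begin{equation}\label{red}
\|A_BX\|\sim\left[\fint_B\|G(x)X\|^p\,dx\right]^{\frac1p}
\qquad\text{for all }X\in M_m(\C),
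\end{equation}
with constants depending only on $m$ and $p$. The same holds for vectors in
place of $X$. We denote by $A_B'$ a reducing operator of order $p'$ for $W'$.
As in \cite{cg01,g03}, the family $\mathbb A:=\{A_B\}_{B\in\B}$ defines the
maximal function
$$
M_{\mathbb A}\vec f(x):=\sup_{B\in\B}\one_B(x)\fint_B\left|A_B\vec f(y)\right|dy.
$$

\begin{definition}
Let $q\in(0,\infty]$. We say that $W\in A_p(\B,\C^m)$ has \emph{property
$N(p,q)$} if there is a constant $C$ such that, for every countable
$\mathcal F\subset\B$ and all nonnegative numbers $\{a_B\}_{B\in\mathcal F}$,
\begin{equation}\label{npq}
\left\|\left\{a_B\left\|W^{\frac1p}A_B^{-1}\right\|\one_B\right\}_{B\in\mathcal F}\right\|_{L^p\ell^q}
\le C\left\|\{a_B\one_B\}_{B\in\mathcal F}\right\|_{L^p\ell^q}.
\end{equation}
\end{definition}

For dyadic cubes, every $A_p$ weight has this property for every $q$; see
\cite{fr21} and \cite[Lemma 2.32]{bcyy25}. The main result of this section
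describes what remains true for a general basis.

\begin{theorem}\label{t-red}
Let $\B$ be a Muckenhoupt basis, $p\in(1,\infty)$, and $W\in A_p(\B,\C^m)$.
\begin{enumerate}[\rm(i)]
\item $W$ has property $N(p,q)$ for every $q\in[p,\infty]$.
\item $\|M_W\vec f\|_{L^p}\sim\|M_{\mathbb A}\vec f\|_{L^p}$ for every
measurable $\vec f$.
\item $M_W$ is bounded from $L^p_W$ to $L^p$ if and only if $W'$ has property
$N(p',1)$.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} depend only on $m$, $p$, $\B$, and an
upper bound for $[W]_{A_p(\B)}$.
\end{theorem}

We collect the tools in Subsection \ref{s21} and prove the theorem in
Subsection \ref{s22}.

\subsection{Large Subsets and Nets of Positive Definite Matrices}\label{s21}

For positive definite matrices $X$ and $Y$, let
$$
\varrho(X,Y):=\log\max\left\{\left\|XY^{-1}\right\|,\left\|YX^{-1}\right\|\right\}.
$$
This is a metric. The first lemma is standard for cubes; compare (iv) with
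\cite[Lemma 2.30]{bcyy25}.

\begin{lemma}\label{l-basic}
Let $\B$ be any basis, $p\in(1,\infty)$, and $W\in A_p(\B,\C^m)$. The following
hold with constants depending only on $m$, $p$, and an upper bound for
$[W]_{A_p(\B)}$.
\begin{enumerate}[\rm(i)]
\item $[W']_{A_{p'}(\B)}\lesssim1$, and $\fint_B\|A_BG^{-1}\|^{p'}\lesssim1$
for all $B\in\B$.
\item $\|A_BG^{-1}(y)\|\sim\|G^{-1}(y)(A_B')^{-1}\|$ for all $B\in\B$ and
almost all $y$.
\item For every invertible matrix $X$, the scalar weight $w:=\|GX\|^p$
satisfies $[w]_{A_p(\B)}\le[W]_{A_p(\B)}$.
\item There is $R\lesssim1$ such that, for all $B\in\B$, the set
$E_B:=\{y\in B:\varrho(G(y),A_B)\le R\}$ satisfies $|E_B|\ge|B|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\|XY\|=\|YX\|$ for Hermitian $X$ and $Y$. Applying \eqref{red} to
$W'$ and to $W$, we obtain
$$
\left\{\fint_B\left[\fint_B\left\|G(x)G^{-1}(y)\right\|^{p'}dy\right]^{\frac p{p'}}dx\right\}^{\frac1p}
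\sim\left\|A_BA_B'\right\|
\sim\left[\fint_B\left\|A_BG^{-1}\right\|^{p'}\right]^{\frac1{p'}}.
$$
The middle term is symmetric in $W$ and $W'$, which gives (i). For
$\xi,\zeta\in\C^m$, H\"older's inequality gives
$|\langle\xi,\zeta\rangle|\le\fint_B|G\xi|\,|G^{-1}\zeta|\lesssim|A_B\xi|\,|A_B'\zeta|$.
Thus $\|A_B^{-1}(A_B')^{-1}\|\lesssim1$. Together with
$\|A_B'A_B\|\lesssim1$, this yields (ii). Part (iii) follows from
$\|G(x)X\|/\|G(y)X\|\le\|G(x)G^{-1}(y)\|$. Finally,
$\fint_B\|GA_B^{-1}\|^p\lesssim1$ by \eqref{red}, so (iv) follows from (i) and
Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{l-net}
There is a sequence $\{X_i\}_{i\in\mathbb N}$ of positive definite $m\times m$
matrices with the following properties. Every positive definite $Y$ satisfies
$\varrho(Y,X_i)\le1$ for some $i$. For each $R>0$, the number of $i$ with
$\varrho(Y,X_i)\le R$ is bounded in terms of $m$ and $R$ only.
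\end{lemma}

\begin{proof}
Take a maximal $1$-separated set for $\varrho$. The map
$X\mapsto(Y^{-1}X^2Y^{-1})^{1/2}$ is an isometry that sends $Y$ to the identity
matrix, and the closed balls about the identity are compact. This gives the
counting bound, and also shows that the set is countable.
\end{proof}

\begin{lemma}\label{l-vv}
Let $1<p\le q\le\infty$, and let $\M$ have norm $K<\infty$ on $L^p(w)$. Then
$$
\left\|\,\|\{\M f_j\}\|_{\ell^q}\right\|_{L^p(w)}\le
K\left\|\,\|\{f_j\}\|_{\ell^q}\right\|_{L^p(w)}.
$$
\end{lemma}

\begin{proof}
We may assume that $f_j\ge0$ and that $F:=\|\{f_j\}\|_{\ell^q}$ belongs to
$L^p(w)$. If $q=\infty$, use $\M f_j\le\M F$. Otherwise let
$g_j:=f_j^{q/p}F^{1-q/p}$, with $g_j:=0$ where $F=0$. Then $\sum_jg_j^p=F^p$
and $f_j=g_j^{p/q}F^{1-p/q}$. By H\"older's inequality,
$$
\|\{\M f_j\}\|_{\ell^q}^p\le\Big[\sum_j(\M g_j)^p\Big]^{\frac pq}
\left[(\M F)^p\right]^{1-\frac pq}.
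$$
Integrate against $w$ and apply H\"older's inequality once more.
\end{proof}

\subsection{Relations Between $M_W$ and $M_{\mathbb A}$}\label{s22}

\begin{proof}[Proof of Theorem \ref{t-red}]
Let $R$ and $E_B$ be as in Lemma \ref{l-basic}(iv).

We begin with (i). Using Lemma \ref{l-net}, split $\mathcal F$ into disjoint
families $\mathcal F_i$ such that $\varrho(A_B,X_i)\le1$ for
$B\in\mathcal F_i$. Let
$$
w_i:=\left\|GX_i^{-1}\right\|^p\qquad\text{and}\qquad
\Omega_i:=\{y:\ \varrho(G(y),X_i)\le R+1\}.
$$
Then $\sum_i\one_{\Omega_i}\lesssim1$, and $w_i\lesssim1$ on $\Omega_i$. For
$B\in\mathcal F_i$ we have
$$
E_B\subset\Omega_i,\qquad\left\|GA_B^{-1}\right\|^p\le e^pw_i,\qquad
\one_B\le2\M(\one_{E_B}).
$$
By Lemma \ref{l-basic}(iii), $\M$ is bounded on $L^p(w_i)$ uniformly in $i$.
Since $q\ge p$, the $p$th power of the left-hand side of \eqref{npq} is at most
a constant times
$$
\sum_i\int\left\|\{\M(a_B\one_{E_B})\}_{B\in\mathcal F_i}\right\|_{\ell^q}^pw_i
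\lesssim\sum_i\int_{\Omega_i}\left\|\{a_B\one_{E_B}\}_{B\in\mathcal F_i}\right\|_{\ell^q}^pw_i
\lesssim\int\left\|\{a_B\one_B\}_{B\in\mathcal F}\right\|_{\ell^q}^p.
$$
The first inequality here is Lemma \ref{l-vv}. This proves (i).

Next we prove (ii). Let $a_B:=\fint_B|A_B\vec f|$. Since
$\fint_B|G(x)\vec f|\le a_B\|G(x)A_B^{-1}\|$, part (i) with $q=\infty$ gives
$\|M_W\vec f\|_{L^p}\lesssim\|M_{\mathbb A}\vec f\|_{L^p}$. For the converse,
we use the infimum argument of \cite{bcyy25}:
$$
a_B\le e^R\inf_{y\in E_B}\fint_B\left|G(y)\vec f(z)\right|dz
\le e^R\inf_{E_B}M_W\vec f\le2e^R\fint_BM_W\vec f.
$$
Hence $M_{\mathbb A}\vec f\le2e^R\M(M_W\vec f)$. As $\M$ is bounded on $L^p$,
(ii) follows.

Finally we prove (iii). Let $\gamma_B:=\|A_BG^{-1}\|$ and, for $h\ge0$,
$$
\mathcal Nh:=\sup_{B\in\B}\one_B\fint_B\gamma_Bh.
$$
If $\{e_k\}_{k=1}^m$ is the standard basis of $\C^m$, then
$M_{\mathbb A}\vec f\le\mathcal N(|G\vec f|)$ and
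$\mathcal Nh\le\sum_kM_{\mathbb A}(hG^{-1}e_k)$. By (ii), $M_W$ is bounded if
and only if $\mathcal N$ is bounded on $L^p$. By Lemma \ref{l-basic}(ii),
property $N(p',1)$ for $W'$ means that
\begin{equation}\label{dual}
\Big\|\sum_Ba_B\gamma_B\one_B\Big\|_{L^{p'}}\le C\Big\|\sum_Ba_B\one_B\Big\|_{L^{p'}}.
\end{equation}
If $\mathcal N$ is bounded, then \eqref{dual} follows by duality from
$$
\int h\sum_Ba_B\gamma_B\one_B\le\int(\mathcal Nh)\sum_Ba_B\one_B.
$$

Conversely, assume \eqref{dual}. By monotone convergence, it suffices to bound
$\mathcal N$ uniformly when $\B$ is replaced by a finite subfamily. Write then
$\mathcal Nh=\sum_B\one_{H_B}\fint_B\gamma_Bh$ with disjoint measurable sets
$H_B\subset B$. Given $0\le g\in L^{p'}$, let $a_B:=|B|^{-1}\int_{H_B}g$. For
every $\phi\ge0$ we have $\int\phi\sum_Ba_B\one_B\le\int g\,\M\phi$, so
$\|\sum_Ba_B\one_B\|_{L^{p'}}\lesssim\|g\|_{L^{p'}}$. Therefore
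$$
\int g\,\mathcal Nh=\int h\sum_Ba_B\gamma_B\one_B\lesssim\|h\|_{L^p}\|g\|_{L^{p'}},
$$
and the proof of Theorem \ref{t-red} is complete.
\end{proof}

\begin{remark}\label{r-rh}
Suppose that $\sup_{B\in\B}\fint_B\gamma_B^s<\infty$ for some $s>p'$. Then
$\mathcal Nh\lesssim[\M(h^{s'})]^{1/s'}$ with $s'<p$, and so $M_W$ is bounded.
By Lemma \ref{l-basic}, the weights $\gamma_B^{p'}$ lie uniformly in
$A_{p'}(\B)$. A counterexample therefore requires a basis on which scalar
weights have no uniform reverse H\"older inequality. This alone is not the
issue: nonregular martingale filtrations also lack that inequality
\cite{bl79}, yet satisfy the scalar maximal inequality. The difficulty is to
make the sets where $\gamma_B$ is large overlap many times while keeping the
scalar inequality.
\end{remark}

\section{A Muckenhoupt Basis That Is Not a Matrix Muckenhoupt Basis}\label{s3}

The following theorem is our main result.

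\begin{theorem}\label{t-main}
There is a basis $\B$ on $\R^n$, consisting of all cubes and countably many
other bounded open sets, with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $r\in(1,\infty)$ there is a constant $C$, depending only on $n$
and $r$, such that, for all $w\in A_r(\B)$ and $f\in L^r(w)$,
$$
\|\M f\|_{L^r(w)}\le C[w]_{A_r(\B)}^{\frac1{r-1}}\|f\|_{L^r(w)}.
$$
\item For every $p\in(1,\infty)$ and $\varepsilon>0$ there is a continuous,
real symmetric $2\times2$ matrix weight $W$ such that
$[W]_{A_p(\B)}\le1+\varepsilon$ and $M_W$ is not bounded from $L^p_W$ to
$L^{p,\infty}$.
\end{enumerate}
In particular, $\B$ is a Muckenhoupt basis but not a matrix Muckenhoupt basis.
\end{theorem}

\begin{remark}
The exponent in (i) is Buckley's sharp exponent for cubes \cite{b93}. The
weight in (ii) is also a matrix $A_p$ weight in the usual sense, because $\B$
contains the cubes. Replacing $W$ by $W\oplus I_{m-2}$ gives an unbounded
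$M_W$ with $W\in A_p(\B,\C^m)$ for every $m\ge2$.
\end{remark}

We build $\B$ in Subsection \ref{s31}, and prove (i) and (ii) in Subsections
\ref{s32} and \ref{s33}.

\subsection{Construction of the Basis}\label{s31}

The basis is assembled from disjoint \emph{blocks}, one for each integer
$D\ge3$. Fix $D$ and set
\begin{equation}\label{par}
b:=2^{D^2},\qquad\lambda:=b^{-D^2},\qquad\tau:=\lambda^{bD+1},\qquad\Theta:=\tau^{-D}.
\end{equation}
A \emph{node} is a word $J\in\{1,\dots,b\}^j$ with $1\le j\le D$, and $j$ is its
\emph{level}. The nodes of level $D$ are called \emph{leaves}. We write
$J'\succeq J$ if the word $J'$ begins with $J$. For a node $J=Ki$, where $K$ is
a possibly empty word and $i\in\{1,\dots,b\}$, let
$$
L(J):=\{\text{leaves }t:\ t\succeq J\}\qquad\text{and}\qquad
Z(J):=\bigcup_{i<i'\le b}L(Ki').
$$
Thus $Z(J)$ consists of the leaves below the later siblings of $J$. Note that
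$\#Z(J)\le b\,\#L(J)$. Each leaf lies in $L(J)$ for exactly $D$ nodes $J$, and
in $Z(J)$ for fewer than $Db$ nodes $J$.

To each leaf $t$ we attach a cube $S_t$, and to each node $J$ a cube $F_J$,
with
$$
|S_t|=1\qquad\text{and}\qquad|F_J|=\Theta\,\#L(J).
$$
We call these cubes \emph{cells}. List the cells of all blocks as
$Q_1,Q_2,\dots$, in order of increasing $D$. If $Q_k$ belongs to block $D$, let
\begin{equation}\label{rad}
N_k:=\Theta^2\qquad\text{and}\qquad R_k:=N_k^{4^k}\operatorname{diam}Q_k.
\end{equation}
We choose the centers $z_k$ of the cells so that the balls
$\Delta_k:=\{x:|x-z_k|<R_k\}$ have disjoint closures.

For each node $J$, define
$$
S_J:=\bigcup_{t\in L(J)}S_t\qquad\text{and}\qquad B_J:=F_J\cup S_J.
$$
Next, for each node $J$ and each $t\in L(J)\cup Z(J)$, choose open sets
$S_{J,t}\subset S_t$ and $F_{J,t}\subset F_J$, all of them pairwise disjoint,
such that
\begin{equation}\label{pieces}
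\left(|S_{J,t}|,|F_{J,t}|\right)=
\begin{cases}
\left(\dfrac1{2D},\dfrac\Theta2\right)&\text{if }t\in L(J),\\[3mm]
\left(\dfrac1{2Db},\dfrac{\lambda\Theta}{2b}\right)&\text{if }t\in Z(J).
\end{cases}
\end{equation}
By the counting above, the pieces required in any one cell have total measure
less than that of the cell, so they can be taken to be parallel slabs. Let
$$
B_{J,t}:=F_{J,t}\cup S_{J,t}.
$$
Observe that $|F_{J,t}|\ge|B_{J,t}|/2$.

\begin{definition}\label{d-B}
The basis $\B$ consists of all cubes, together with the sets $B_J$ and
$B_{J,t}$ of all blocks.
\end{definition}

The sets $B_J$ overlap $D$ times on the cubes $S_t$, and will be responsible
for (ii). The sets $B_{J,t}$ are pairwise disjoint, and serve only to restrict
the weights. Suppose that $S_J$ carries a substantial part of the mass of a
scalar weight on $B_J$. Then the sets $B_{J,t}$ force that mass to be spread
widely over $L(J)$, and force the weight to be negligible on $Z(J)$. We shall
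see that these two demands cannot be met at many levels at once.

\subsection{The Maximal Inequality for Scalar Weights}\label{s32}

In this subsection, $r\in(1,\infty)$ and $w\in A_r(\B)$. Let
$$
\sigma:=w^{1-r'}\qquad\text{and}\qquad
\kappa:=[\sigma]_{A_{r'}(\B)}=[w]_{A_r(\B)}^{r'-1}\ge1.
$$
By H\"older's inequality, for $B\in\B$ and $E\subset B$ of positive measure,
\begin{equation}\label{low}
\sigma(B)\le\kappa\left(\frac{|B|}{|E|}\right)^{r'}\sigma(E).
\end{equation}
Since $\B$ contains the cubes, we may also use the sharp reverse H\"older
inequality of Hyt\"onen and P\'erez \cite[Theorem 2.3]{hp13}. It gives
$c_0\in(0,1]$, depending only on $n$, such that, for every cube $Q$ and every
measurable $E\subset Q$,
\begin{equation}\label{up}
\sigma(E)\le2\left(\frac{|E|}{|Q|}\right)^{c_0/\kappa}\sigma(Q).
\end{equation}

\begin{lemma}\label{l-link}
There is $D_r$, depending only on $r$, such that the following holds for every
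node $J$ of every block with $D\ge\max\{D_r,\kappa/c_0\}$. If
$\mathcal E\subset L(J)$ and $\#\mathcal E\le\#L(J)/b$, or if
$\mathcal E=Z(J)$, then
$$
\sum_{t\in\mathcal E}\sigma(S_t)\le D^{-r'}\sigma(F_J).
$$
\end{lemma}

\begin{proof}
We have $\kappa\le D$ and $c_0/\kappa\ge1/D$. Applying \eqref{low} first to
$S_{J,t}\subset S_t$ and then to $F_{J,t}\subset B_{J,t}$, we get
$$
\sigma(S_t)\le D\,|S_{J,t}|^{-r'}\sigma(B_{J,t})
\le D^2\left(\frac2{|S_{J,t}|}\right)^{r'}\sigma(F_{J,t}).
$$
By \eqref{pieces}, the set $\bigcup_{t\in\mathcal E}F_{J,t}$ has measure at most
$|F_J|/b$ in the first case, and at most $\lambda|F_J|$ in the second. Summing
over $t\in\mathcal E$ and applying \eqref{up} to the cube $F_J$, we find that
$\sum_{t\in\mathcal E}\sigma(S_t)/\sigma(F_J)$ is at most
$$
2D^2(4D)^{r'}2^{-D}\qquad\text{or}\qquad2D^2(4Db)^{r'}b^{-D},
$$
respectively. Both numbers are at most $D^{-r'}$ when $D$ is large in terms of
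$r$.
\end{proof}

For a node $J$, let $\vartheta_J:=\sigma(S_J)/\sigma(B_J)\in(0,1]$. The next
lemma is the key estimate.

\begin{lemma}\label{l-car}
There is a constant $C$, depending only on $n$ and $r$, such that, for every
node $J$ of every block,
\begin{equation}\label{car}
\sum_{J'\succeq J}\vartheta_{J'}^{r-1}\sigma(S_{J'})\le C\kappa\,\sigma(S_J).
\end{equation}
\end{lemma}

\begin{proof}
The sets $S_{J'}$ of any one level are disjoint, so the sum is at most
$D\sigma(S_J)$. We may therefore assume that $D\ge\max\{D_r,\kappa/c_0\}$. Call
a node $J'$ \emph{active} if $\vartheta_{J'}^{r-1}>1/D$. The inactive nodes
contribute at most $\sigma(S_J)$ to the sum. We claim that, for every active
node $I$,
\begin{equation}\label{act}
\sum_{J'\succeq I,\ J'\text{ active}}\sigma(S_{J'})\le3\sigma(S_I).
\end{equation}
Applying \eqref{act} to those active nodes $I\succeq J$ that have no active
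proper ancestor $I'\succeq J$, we then bound the sum in \eqref{car} by
$4\sigma(S_J)$.

To prove \eqref{act}, note that every active node $J'$ satisfies
$\sigma(F_{J'})\le D^{r'-1}\sigma(S_{J'})$. By Lemma \ref{l-link},
\begin{equation}\label{act2}
\sum_{t\in\mathcal E}\sigma(S_t)\le\frac1D\,\sigma(S_{J'})
\end{equation}
whenever $J'$ is active and $\mathcal E$ is as in that lemma for $J'$.

Fix a level $j$ greater than the level of $I$. Among the nodes $J'\succeq I$ of
level $j$, select the first active node in each family of siblings, if there is
one. If $J'$ is selected, the leaves of its other active siblings lie in
$Z(J')$. By \eqref{act2} for $J'$,
$$
\sum_{\substack{J'\succeq I\text{ of level }j\\ J'\text{ active}}}\sigma(S_{J'})
\le2\sum_{J'\text{ selected}}\sigma(S_{J'}).
$$
At most one node is selected from each family of $b$ siblings. Hence the
selected nodes have at most $\#L(I)/b$ leaves in total. By \eqref{act2} for $I$,
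the right-hand side above is at most $2\sigma(S_I)/D$. Summing over the fewer
than $D$ levels $j$, and adding the term $J'=I$, gives \eqref{act}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(i)]
Let $f\ge0$. We estimate separately the suprema over the three kinds of sets in
$\B$. For the cubes, the required bound is Buckley's theorem \cite{b93}. For any
$B\in\B$, the $A_r(\B)$ condition and H\"older's inequality give
\begin{equation}\label{one}
w(B)\left(\fint_Bf\right)^r\le[w]_{A_r(\B)}\,\sigma(B)^{1-r}\left(\int_Bf\right)^r
\le[w]_{A_r(\B)}\int_Bf^rw.
\end{equation}
This settles the sets $B_{J,t}$, which are pairwise disjoint.

It remains to bound $\sum_Jw(B_J)(\fint_{B_J}f)^r$, where the sum runs over the
nodes of all blocks. Split $\int_{B_J}f$ into the integrals over $F_J$ and
$S_J$. By \eqref{one}, the sum is at most $2^{r-1}[w]_{A_r(\B)}$ times
\begin{equation}\label{two}
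\sum_J\int_{F_J}f^rw+\sum_J\vartheta_J^{r-1}\sigma(S_J)\,\phi_J^r,
\qquad\text{where}\quad\phi_J:=\frac1{\sigma(S_J)}\int_{S_J}f.
\end{equation}
The cubes $F_J$ are disjoint, so the first sum is at most $\int f^rw$.

For the second sum we use the usual Carleson embedding argument. The sets $S_J$
are nested or disjoint, and $\phi_J$ is the mean of $f/\sigma$ over $S_J$ with
respect to $\sigma\,dx$. Let $\phi^*:=\sup_J\phi_J\one_{S_J}$. For $\alpha>0$,
apply \eqref{car} to the topmost nodes with $\phi_J>\alpha$. This gives
$$
\sum_{J:\ \phi_J>\alpha}\vartheta_J^{r-1}\sigma(S_J)\le C\kappa\,\sigma(\{\phi^*>\alpha\}).
$$
We integrate against $r\alpha^{r-1}\,d\alpha$ and use Doob's inequality. The
second sum in \eqref{two} is then at most
$$
C\kappa\int(\phi^*)^r\sigma\le C\kappa\,(r')^r\int\left(\frac f\sigma\right)^r\sigma
=C\kappa\,(r')^r\int f^rw.
$$
Since $[w]_{A_r(\B)}\,\kappa=[w]_{A_r(\B)}^{r/(r-1)}$, this proves (i).
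\end{proof}

\subsection{The Matrix Weight}\label{s33}

Fix $p\in(1,\infty)$. The conflict used in Lemma \ref{l-car} disappears for
vectors of the form $(1,x_t)$. One linear functional can be of constant size on
the leaves of a node, while another decays rapidly from one child of that node
to the next.

Fix a block $D$. To each word $K$ of length at most $D$ we attach an interval
$[c_K,c_K+\ell_K]$. The empty word gets $[0,1]$, and
$$
c_{Ki}:=c_K+\lambda^i\ell_K,\qquad\ell_{Ki}:=\lambda^i\ell_K\qquad(1\le i\le b).
$$
The interval of $Ki$ is contained in that of $K$, and
$\tau/\lambda\le\ell_J\le1$ for every node $J$. For a leaf $t$ let $x_t:=c_t$,
and for a node $J=Ki$ let $u_{J,t}:=(x_t-c_K)/\ell_J$. Then
\begin{equation}\label{u}
1\le u_{J,t}\le2\ \text{ if }t\in L(J),\qquad
0\le u_{J,t}\le2\lambda\ \text{ if }t\in Z(J).
\end{equation}
Let $\Lambda:=(\Theta/\log D)^{1/p'}$, so that $1\le\Lambda\le\Theta$. For a
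leaf $t$ and a node $J=Ki$, define
$$
U_t:=\begin{pmatrix}1&0\\x_t&\tau\end{pmatrix}^{-1}\qquad\text{and}\qquad
V_J:=\frac\Lambda{\ell_J}\begin{pmatrix}-c_K&1\\\tau&0\end{pmatrix}.
$$
These matrices and their inverses have norms at most $2\Theta/\tau\le\Theta^2$.
A direct computation gives
\begin{equation}\label{prod}
V_JU_t^{-1}=\Lambda\begin{pmatrix}u_{J,t}&\tau/\ell_J\\\tau/\ell_J&0\end{pmatrix},
\qquad
U_tU_{t'}^{-1}=\begin{pmatrix}1&0\\(x_{t'}-x_t)/\tau&1\end{pmatrix}.
\end{equation}
Since $\tau\le\tau/\ell_J\le\lambda$, we deduce from \eqref{u} that
\begin{equation}\label{n1}
\Lambda\le\left\|V_JU_t^{-1}\right\|\le3\Lambda\ \text{ if }t\in L(J),\qquad
\left\|V_JU_t^{-1}\right\|\le3\lambda\Lambda\ \text{ if }t\in Z(J).
\end{equation}
For an invertible $2\times2$ matrix, $\|X^{-1}\|=\|X\|/|\det X|$. Hence
\begin{equation}\label{n2}
\left\|U_tV_J^{-1}\right\|\le3\tau^{-2}\ \text{ if }t\in L(J)\cup Z(J),\qquad
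\left\|U_tU_{t'}^{-1}\right\|\le3\tau^{-2}\ \text{ for all }t,t'.
\end{equation}

We assign to each cell a positive definite matrix $G_k$ by setting
$$
G_k:=(U_t^*U_t)^{\frac12}\ \text{ if }Q_k=S_t,\qquad
G_k:=(V_J^*V_J)^{\frac12}\ \text{ if }Q_k=F_J.
$$
By the polar decomposition, replacing $U_t$ and $V_J$ by these matrices changes
neither the norms in \eqref{n1} and \eqref{n2} nor the norms $|U_t\xi|$ and
$|V_J\xi|$. Moreover, $\|G_k^{\pm1}\|\le N_k$.

\begin{proposition}\label{p-W}
Let $\varepsilon>0$. There are an integer $D_0$ and a continuous function $G$
on $\R^n$, with real positive definite $2\times2$ values, such that $G=G_k$ on
every cell $Q_k$ of every block $D\ge D_0$, and $W:=G^p$ satisfies
$[W]_{A_p(\B)}\le1+\varepsilon$.
\end{proposition}

\begin{proof}
Let $D_0$ be large, and let $k_0$ be the index of the first cell of block
$D_0$. For $k\ge k_0$, define
$$
\psi_k(x):=\min\left\{\log N_k,\ 4^{-k}\log^+\frac{R_k}{|x-z_k|}\right\}.
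$$
This continuous function vanishes outside $\Delta_k$, and equals $\log N_k$ on
$Q_k$ by \eqref{rad}. Set
$$
G:=G_k^{\psi_k/\log N_k}\ \text{ on }\Delta_k\text{ for }k\ge k_0,\qquad
G:=I_2\ \text{ elsewhere}.
$$
We estimate the expression in \eqref{ap} for each $B\in\B$.

\emph{Case 1)} $B$ is a cube. We have $\|G_k^\theta\|\le N_k^{|\theta|}$ for
real $\theta$, and the balls $\Delta_k$ are disjoint. Hence
$$
\left\|G(x)G^{-1}(y)\right\|\le\exp\Big(\sum_{k\ge k_0}|\psi_k(x)-\psi_k(y)|\Big).
$$
The functions $4^k\psi_k$ are truncations of translates of $-\log|x|$ plus
constants, so they are uniformly bounded in BMO. By the John--Nirenberg
inequality, there is $c_1>0$, depending only on $n$, such that
$$
\fint_B\fint_B\exp\left(c_14^k|\psi_k(x)-\psi_k(y)|\right)dx\,dy\le2.
$$
Let $s:=\max\{p,p'\}$, and take $D_0$ so large that $s\le c_12^{k_0}$.
H\"older's inequality with the exponents $2^k$, $k\ge k_0$, gives
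$$
\fint_B\fint_B\left\|G(x)G^{-1}(y)\right\|^s\,dx\,dy\le\prod_{k\ge k_0}2^{2^{-k}}.
$$
The expression in \eqref{ap} is at most the power $p/s$ of the left-hand side.
It is therefore at most $1+\varepsilon$ if $D_0$ is large.

\emph{Case 2)} $B$ is one of the sets $B_J$ or $B_{J,t}$ of a block $D$. If
$D<D_0$, then $G=I_2$ on $B$, and the expression equals $1$. Let $D\ge D_0$.
Write $B=F\cup S$, where $F:=B\cap F_J$ and $S:=B\setminus F_J$. Let
$\beta:=|S|/|F|$, and let $\rho$ be the maximum of $\|G(x)G^{-1}(y)\|$ over
$x\in F$ and $y\in S$. The function $G$ is constant on $F$. Splitting the outer
integral in \eqref{ap} into $F$ and $S$, and using \eqref{n2} on $S$, we bound
the expression by
\begin{equation}\label{bd}
\left(1+\beta\rho^{p'}\right)^{p-1}+\beta\left(3\tau^{-2}\right)^p.
\end{equation}
By \eqref{pieces} and \eqref{n1}, there are two possibilities. If $B=B_J$, or
if $B=B_{J,t}$ with $t\in L(J)$, then $\beta\le1/\Theta$ and $\rho\le3\Lambda$.
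If $B=B_{J,t}$ with $t\in Z(J)$, then $\beta\le1/(\lambda\Theta)$ and
$\rho\le3\lambda\Lambda$. In both cases,
$$
\beta\rho^{p'}\le\frac{3^{p'}}{\log D}\qquad\text{and}\qquad
\beta\left(3\tau^{-2}\right)^p\le3^p\tau^{D-2p-1}.
$$
Both bounds tend to $0$ as $D\to\infty$. Thus \eqref{bd} is at most
$1+\varepsilon$ if $D_0$ is large, which proves Proposition \ref{p-W}.
\end{proof}

For each block $D$, define a positive linear operator and a test function by
\begin{equation}\label{PD}
P_Df:=\sum_J\one_{F_J}\fint_{B_J}f\qquad\text{and}\qquad
\vec f_D:=\sum_t\one_{S_t}\binom1{x_t},
\end{equation}
where the sums run over the nodes and the leaves of that block. The operator
$P_D$ acts on vector-valued functions componentwise.

\begin{lemma}\label{l-low}
Let $G$, $W$, and $D_0$ be as in Proposition \ref{p-W}. For every $D\ge D_0$,
$$
\left\|\,\left|GP_D\vec f_D\right|\,\right\|_{L^{p,\infty}}
\ge\frac{D^{1/p}}{2(\log D)^{1/p'}}\left\|\vec f_D\right\|_{L^p_W}.
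$$
\end{lemma}

\begin{proof}
On $S_t$ we have $\vec f_D=U_t^{-1}e_1$, so $|G\vec f_D|=1$ there. Thus
$\|\vec f_D\|_{L^p_W}^p=b^D$. On $F_J$, the first component in \eqref{prod},
together with \eqref{u}, gives
$$
\left|GP_D\vec f_D\right|=\frac1{|B_J|}\Big|\sum_{t\in L(J)}V_JU_t^{-1}e_1\Big|
\ge\frac{\Lambda\,\#L(J)}{(\Theta+1)\,\#L(J)}\ge\frac\Lambda{2\Theta}.
$$
The cubes $F_J$ of the block have total measure $D\Theta b^D$. It remains to
note that $\Lambda\Theta^{-1}(D\Theta)^{1/p}=D^{1/p}(\log D)^{-1/p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(ii)]
Take $W$ from Proposition \ref{p-W}. Since the cubes $F_J$ are disjoint and
$F_J\subset B_J$, we have $M_W\vec f_D\ge|GP_D\vec f_D|$. Now let $D\to\infty$
in Lemma \ref{l-low}. This completes the proof of Theorem \ref{t-main}.
\end{proof}

\section{Applications to Extrapolation and Reducing Operators}\label{s4}

In this section, $\B$ is the basis of Definition \ref{d-B}. Scalar extrapolation
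holds for it, as for every Muckenhoupt basis \cite[Chapter 3]{cmp11}. Our first
application shows that the theorem of Bownik and Cruz-Uribe \cite{bc22} does
not. Hence the hypothesis of a matrix Muckenhoupt basis in
\cite[Theorem 1.10]{cs25} cannot be weakened to that of a Muckenhoupt basis.

\begin{theorem}\label{t-ext}
Let $p_0\in(1,\infty)$. There is a positive linear operator $T$, acting
componentwise, with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $m\in\mathbb N$ and $W_0\in A_{p_0}(\B,\C^m)$, the norm of $T$
on $L^{p_0}_{W_0}$ is at most $2[W_0]_{A_{p_0}(\B)}^{1/p_0}$.
\item For every $p\in(1,\infty)\setminus\{p_0\}$ there is $W\in A_p(\B,\C^2)$
such that $T$ is unbounded on $L^p_W$.
\end{enumerate}
\end{theorem}

\begin{proof}
The adjoint of the operator $P_D$ in \eqref{PD} is
$P_D^*f=\sum_J\one_{B_J}\fint_{B_J}f\one_{F_J}$. Define
$$
T:=\sum_{D\ge3}\left(D^{-1/p_0}P_D+D^{-1/p_0'}P_D^*\right).
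$$

We first prove (i). By H\"older's inequality and \eqref{ap}, for $B\in\B$,
$$
\Big\|\one_B\fint_B\vec f\,\Big\|_{L^{p_0}_{W_0}}^{p_0}
\le[W_0]_{A_{p_0}(\B)}\left\|\one_B\vec f\right\|_{L^{p_0}_{W_0}}^{p_0}.
$$
In block $D$, the sets $F_J$ are disjoint and the sets $B_J$ overlap at most
$D$ times. Therefore
$$
\left\|P_D\vec f\right\|_{L^{p_0}_{W_0}}^{p_0}
\le D[W_0]_{A_{p_0}(\B)}\left\|\vec f\right\|_{L^{p_0}_{W_0}}^{p_0},\qquad
\left\|P_D^*\vec f\right\|_{L^{p_0}_{W_0}}^{p_0}
\le D^{p_0-1}[W_0]_{A_{p_0}(\B)}\left\|\vec f\right\|_{L^{p_0}_{W_0}}^{p_0}.
$$
The $D$th term of $T$ depends only on the values of $\vec f$ on the cells of
block $D$, and is supported on those cells. Since the blocks are disjoint, (i)
follows.

We turn to (ii). If $p<p_0$, take $W$ from Proposition \ref{p-W}. Since
$\vec f_D$ vanishes on every $F_J$, we have
$T\vec f_D=D^{-1/p_0}P_D\vec f_D$. By Lemma \ref{l-low},
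$$
\frac{\|T\vec f_D\|_{L^p_W}}{\|\vec f_D\|_{L^p_W}}
\ge\frac{D^{1/p-1/p_0}}{2(\log D)^{1/p'}}\to\infty\qquad\text{as }D\to\infty.
$$
If $p>p_0$, then $p'<p_0'$, and $T^*$ is the operator $T$ built with $p_0'$ in
place of $p_0$. By the previous case, $T^*$ is unbounded on
$L^{p'}_{\widetilde W}$ for some $\widetilde W\in A_{p'}(\B,\C^2)$. By duality,
$T$ is unbounded on $L^p_W$, where $W:=\widetilde W^{-p/p'}$. This weight
belongs to $A_p(\B,\C^2)$ by Lemma \ref{l-basic}(i).
\end{proof}

The second application shows that Theorem \ref{t-red}(i) is sharp.

\begin{theorem}\label{t-sharp}
Let $p\in(1,\infty)$ and $q\in(0,\infty]$. Every matrix $A_p$ weight on every
Muckenhoupt basis has property $N(p,q)$ if and only if $q\ge p$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{t-red}(i). Let $q<p$. Carry out the construction of
Subsection \ref{s33} with the exponent $p'$ in place of $p$, and denote by
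$\widetilde G$ the function given by Proposition \ref{p-W}. Now
$\Lambda^p=\Theta/\log D$. By Lemma \ref{l-basic}(i), the weight
$W:=\widetilde G^{-p}$ belongs to $A_p(\B,\C^2)$.

Fix $D\ge D_0$ and a node $J$, and let $X$ be the value of $\widetilde G$ on
$F_J$. By \eqref{n1}, $\Lambda\le\|W^{1/p}X\|\le3\Lambda$ on $S_J$, while
$W^{1/p}X=I_2$ on $F_J$. Hence \eqref{red} gives
$$
\|A_{B_J}X\|^p\lesssim1+\frac{(3\Lambda)^p}\Theta\lesssim1.
$$
It follows that $\|W^{1/p}A_{B_J}^{-1}\|\gtrsim\Lambda$ on $S_J$.

Test \eqref{npq} with the sets $B_J$ of block $D$ and with $a_{B_J}:=1$.
Integrating only over the cubes $S_t$, we see that the $p$th power of the
left-hand side is at least a constant times $D^{p/q}\Lambda^pb^D$. The $p$th
power of the norm on the right-hand side equals $(D\Theta+D^{p/q})b^D$. The
quotient is at least a constant times
$$
\frac{\min\{D^{p/q-1},\Theta\}}{\log D},
$$
which tends to infinity with $D$. Thus $W$ does not have property $N(p,q)$.
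\end{proof}

\begin{remark}
The sets $B_J$ and $B_{J,t}$ are not connected, and $\B$ is not translation
invariant. We do not know whether Theorem \ref{t-main} can be realized by a
basis of convex sets. By Remark \ref{r-rh}, such a basis could not satisfy a
uniform reverse H\"older inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bl79} A. Bonami and D. L\'epingle, Fonction maximale et variation
quadratique des martingales en pr\'esence d'un poids, in: S\'eminaire de
Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, 294--306.

\bibitem{bc22} M. Bownik and D. Cruz-Uribe, Extrapolation and factorization of
matrix weights, arXiv:2210.09443.

\bibitem{bchyy26} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang and W. Yuan,
Real-variable theory of matrix-weighted multi-parameter
Besov--Triebel--Lizorkin-type spaces, arXiv:2603.25137.

\bibitem{bcyy25} F. Bu, Y. Chen, D. Yang and W. Yuan, Maximal function and
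atomic characterizations of matrix-weighted Hardy spaces with their
applications to boundedness of Calder\'on--Zygmund operators, arXiv:2501.18800.

\bibitem{b93} S. M. Buckley, Estimates for operator norms on weighted spaces and
reverse Jensen inequalities, Trans. Amer. Math. Soc. 340 (1993), 253--272.

\bibitem{cg01} M. Christ and M. Goldberg, Vector $A_2$ weights and a
Hardy--Littlewood maximal function, Trans. Amer. Math. Soc. 353 (2001),
1995--2002.

\bibitem{cmp11} D. Cruz-Uribe, J. M. Martell and C. P\'erez, Weights,
Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, Basel, 2011.

\bibitem{cs25} D. Cruz-Uribe and F. \c{S}irin, Off-diagonal matrix
extrapolation for Muckenhoupt bases, arXiv:2504.12407.

\bibitem{dkps24} K. Domelevo, S. Kakaroumpas, S. Petermichl and O. Soler i
Gibert, Boundedness of Journ\'e operators with matrix weights, J. Math. Anal.
Appl. 532 (2024).

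\bibitem{fr21} M. Frazier and S. Roudenko, Littlewood--Paley theory for
matrix-weighted function spaces, Math. Ann. 380 (2021), 487--537.

\bibitem{g03} M. Goldberg, Matrix $A_p$ weights via maximal functions, Pacific
J. Math. 211 (2003), 201--220.

\bibitem{hp13} T. Hyt\"onen and C. P\'erez, Sharp weighted bounds involving
$A_\infty$, Anal. PDE 6 (2013), 777--818.

\bibitem{j86} B. Jawerth, Weighted inequalities for maximal operators:
linearization, localization and factorization, Amer. J. Math. 108 (1986),
361--414.

\bibitem{ll26} A. Laukkarinen and E. Lorist, Sparse domination implies convex
body domination, arXiv:2608.24802.

\bibitem{npst22} F. Nazarov, S. Petermichl, K. A. \v{S}kreb and S. Treil, The
matrix-weighted dyadic convex body maximal operator is not bounded, Adv. Math.
410 (2022).

\bibitem{nt96} F. Nazarov and S. Treil, The hunt for a Bellman function:
applications to estimates for singular integral operators and to other
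classical problems of harmonic analysis, Algebra i Analiz 8 (1996), 32--162.

\bibitem{p91} C. P\'erez, Weighted norm inequalities for general maximal
operators, Publ. Mat. 35 (1991), 169--186.

\bibitem{tv97} S. Treil and A. Volberg, Wavelets and the angle between past and
future, J. Funct. Anal. 143 (1997), 269--308.

\bibitem{v97} A. Volberg, Matrix $A_p$ weights via $S$-functions, J. Amer. Math.
Soc. 10 (1997), 445--466.

\bibitem{vu24} E. Vuorinen, The strong matrix weighted maximal operator, Adv.
Math. 453 (2024), Paper No. 109847.

\bibitem{wm58} N. Wiener and P. Masani, The prediction theory of multivariate
stochastic processes. II. The linear predictor, Acta Math. 99 (1958), 93--137.

\end{thebibliography}

\end{document}
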